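\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}

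\begin{document}

\title[Exceptional sequences on stably birational models]{Exceptional sequences of maximal length on stably birational models of surfaces with $p_g=q=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex projective surface is stably birational to a variety with an exceptional sequence of maximal length if and only if $p_g=q=0$. More generally, a variety with a numerically exceptional sequence of maximal length is the base of a smooth fibration with rational fibres whose total space has an exceptional sequence of maximal length. We also extend Lee's sequences of line bundles on surfaces isogenous to a higher product to every even dimension.
\end{abstract}

\maketitle

\section{Introduction}

An exceptional sequence on a smooth projective variety $X$ has at most $\dim H^*(X,\mathbb{Q})$ terms. We say that it has maximal length when equality holds. Its orthogonal complement then has zero Hochschild homology, and is called a quasiphantom category if its Grothendieck group is finite \cite{GO}. Such sequences were found by B\"ohning, Graf von Bothmer and Sosna on the classical Godeaux surface \cite{BBS}; by the same authors and Katzarkov on determinantal Barlow surfaces \cite{BBKS}; by Alexeev and Orlov on Burniat surfaces \cite{AO}; by Galkin and Shinder on the Beauville surface \cite{GS}; by Coughlan on further abelian covers \cite{C}; and by Cho and Lee on some Dolgachev surfaces \cite{CL}. Krah \cite{Kr} found one which is not full on a rational surface.

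Let $S=(C\times D)/G$ be a surface isogenous to a higher product with $p_g=q=0$. For $G=(\ZZ/3)^2$, K.-S. Lee \cite{L1} constructed exceptional sequences of line bundles of maximal length on $S$. Their complements are quasiphantom categories with Grothendieck group $\Pic(S)_{tors}=(\ZZ/3)^5$. Other groups were treated in \cite{L2}, \cite{LS} and \cite{KKL}. Lee and Shabalin \cite{LS} ask whether every surface of general type with $p_g=q=0$ has an exceptional sequence of maximal length. Outside general type this fails, for instance for Enriques surfaces, by a theorem of Vial \cite{V}.

Each of these constructions uses the geometry of a particular family. We show that, up to stable birational equivalence, no hypothesis beyond $p_g=q=0$ is needed.

\begin{thm}\label{surface}
For a surface $S$ the following are equivalent.\\
(1) $p_g=q=0$.\\
(2) For some $d$, the product $S\times\PP^d$ is birational to a smooth projective variety $X$ with an exceptional sequence of maximal length.

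If these hold and $CH_0(S)=\ZZ$, then $X$ can be chosen so that the complement of the sequence is a quasiphantom category with Grothendieck group $\Pic(S)_{tors}^{\oplus M}$ for some $M\geq1$.
\end{thm}

We deduce this from a result valid in all dimensions. Let $R_0$ be the blow-up of $\PP^2$ in ten general points.

\begin{thm}\label{main}
Let $Z$ be a smooth projective variety with a numerically exceptional sequence of maximal length. Then for some $k$ there is an iterated projective bundle $X$ over $Z\times R_0^k$ which has an exceptional sequence of maximal length.
\end{thm}

The objects in these sequences are complexes. For the higher dimensional analogues of Lee's surfaces we also obtain line bundles, on the variety itself.

\begin{thm}\label{product}
Let $Z=(C_1\times\cdots\times C_n)/G$, where the curves have genus at least $2$ and the finite group $G$ acts diagonally and freely. Assume that $h^{p,q}(Z)=0$ for $p\neq q$.\\
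(1) If $G=(\ZZ/3)^r$ with $r\leq n+2$, then $Z$ has an exceptional sequence of $2^n$ line bundles, and this length is maximal.\\
(2) If $G$ is any group of odd order, then the conclusion of Theorem \ref{main} holds for $Z$.
\end{thm}

The assumption on Hodge numbers is necessary for either conclusion. The case $n=r=2$ of (1) is the existence theorem of \cite{L1}.

The proof of Theorem \ref{main} has two parts. First we glue a phantom category to $D^b(Z)$ in a way that cancels the unwanted morphisms in the given sequence. The resulting category $\cT$ has an exceptional sequence of the right length. Orlov's construction \cite{O2} embeds $\cT$ in the derived category of a variety over $Z$, but it creates many new copies of $D^b(Z)$, and each of them needs a phantom of its own. The second part breaks this circle. We build a variety $Y\to Z$ on which any single copy can be given a phantom, and we show that on a fibre power of $Y$ all copies can be given one simultaneously.

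Several ingredients are borrowed. All our phantoms are made from Krah's. The realization of a gluing by a projective bundle is due to Orlov \cite{O2}. Thomason's theorem on dense subcategories is used in a related way by Efimov \cite{E}. The rule that distributes phantoms on the fibre power is the folklore solution of the puzzle in which $N$ players guess hats of $N$ colours. The use of acyclic line bundles on the curves in Theorem \ref{product} comes from \cite{L1}.

In \S2 we recall gluing and introduce the phantoms that we need. Theorem \ref{main} is proved in \S3, Theorem \ref{surface} in \S4, and Theorem \ref{product} in \S5. In \S6 we describe what remains unproved.

\begin{notations}
Varieties are smooth, projective and connected over $\CC$. Functors between derived categories are derived, and evident pullbacks are omitted. We write $K$ for the Grothendieck group, $\chi$ for the Euler form, and $\Hom^\bullet$ for the cohomology of $\RHom$. For $\pi:\PP(B)\to Y$ we have $\pi_*\cO(1)=B$. If $B$ has rank $r$, then $\pi_*\cO(-t)=0$ for $0<t<r$ and $\pi_*\cO(-r)=\det B^{-1}[1-r]$. Moreover $D^b(\PP(B))=\langle D^b(Y),\dots,D^b(Y)(r-1)\rangle$ by \cite{O1}.
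\end{notations}

\section{Preliminaries}

Classes $v_1,\dots,v_\nu$ in a Grothendieck group form a numerically exceptional sequence if $\chi(v_i,v_i)=1$ and $\chi(v_i,v_j)=0$ for $i>j$. On a variety $Z$ their Chern characters are linearly independent. If the length is maximal, that is $\nu=\dim H^*(Z,\mathbb{Q})$, they span the cohomology. In that case $h^{p,q}(Z)=0$ for $p\neq q$.

\subsection{Gluing}

By a category we mean a smooth, proper, idempotent complete pretriangulated DG category. Functors are DG quasi-functors, and they have both adjoints. A bimodule between $\cP$ and $\cC$ is a DG functor $\varphi$ from $\cP^{op}\otimes\cC$ to complexes with finite dimensional cohomology. For example, a functor $\Phi:\cP\to\cC$ gives the bimodule $\RHom(\Phi(-),-)$.

\begin{thm}\cite[\S4]{KL}, \cite[\S3]{O2}
For every bimodule $\varphi$ there is a category with a semiorthogonal decomposition $\langle\cP,\cC\rangle$ in which $\RHom(Q,F)=\varphi(Q,F)$ for $Q\in\cP$ and $F\in\cC$. It is called the gluing along $\varphi$. Every category with a semiorthogonal decomposition $\langle\cP,\cC\rangle$ is the gluing along its bimodule $\RHom$.
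\end{thm}

Shifting $\varphi$ gives an equivalent category. Suppose that $\cP\subset D^b(Y_1)$ and $\cC\subset D^b(Y_2)$ are admissible. Extending $\varphi$ by the projection functors and applying To\"en's representability theorem \cite[\S8]{To}, we find $A\in D^b(Y_1\times Y_2)$ with
\begin{equation}\label{kernel}
\varphi(Q,F)\cong R\Gamma(Y_1\times Y_2,(Q^\vee\boxtimes F)\otimes A).
\end{equation}

Let $u:Q\to F$ and $u':Q'\to F'$ be morphisms in a gluing, with $Q,Q'\in\cP$ and $F,F'\in\cC$. Since $\RHom(F,Q')=0$, the complex $\RHom(\Cone u,\Cone u')$ is $\Cone(\delta)[-1]$, where
\begin{equation}\label{delta}
\delta:\RHom(Q,Q')\oplus\RHom(F,F')\to\varphi(Q,F'),\qquad \delta(a,b)=bu-u'a.
\end{equation}

\subsection{Negligible categories}

\begin{thm}\cite[Theorem 1.1]{Kr}
The surface $R_0$ has an exceptional sequence of $13$ line bundles whose orthogonal complement $\cK$ is nonzero.
\end{thm}

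\begin{defi}
A Krah pair $(R,\cL)$ is an iterated projective bundle $R$ over a power of $R_0$, together with an exceptional sequence $\cL$ of line bundles of maximal length on $R$. A category is negligible if it is equivalent to an admissible subcategory of $\cL^\perp$ for some Krah pair.
\end{defi}

We may equally use ${}^\perp\cL=\cL^\perp\otimes\omega_R^{-1}$. Since $R$ has a full exceptional sequence, a negligible category has zero Grothendieck group. The category $\cK$ is negligible. Products of Krah pairs and projective bundles over them are Krah pairs, with the usual induced sequences.

The next two lemmas adapt the construction of \cite{O2}.

\begin{lem}\label{bundle}
Let $A$ be a complex of vector bundles on $Y$ in degrees $0,\dots,n$, where $n\geq1$. Let $p:Y'=Y\times\PP^n\times\PP^1\to Y$ be the projection. For any line bundles $L$ and $\Delta$ on $Y'$ there is a vector bundle $B$ of rank at least $2$ with $p_*(L\otimes B)\cong A$ and $\det B\cong\Delta$.
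\end{lem}
\begin{proof}
Let $T$ be the external product of $A$ with the exact Koszul complex $\cO(-n-1)\to\cdots\to\cO$ on $\PP^n$, placed in degrees $-n-1,\dots,0$. Then $T$ is bounded and exact, so $T^0\to T^1\to\cdots$ is a resolution of a vector bundle $B_0$. This resolution contains $p^*A$ as a subcomplex. The terms of the quotient are sums of bundles $A^i\boxtimes\cO(-j)$ with $1\leq j\leq n$. Hence $p_*B_0\cong A$.

Let $M_1$ and $M_2$ be line bundles on $Y'$ of degree $-1$ along $\PP^n$ and along $\PP^1$, respectively. Then $p_*M_1=p_*M_2=0$, and $M_1\otimes M_2$ can be any line bundle. So $B=L^{-1}\otimes(B_0\oplus M_1\oplus M_2)$ works for a suitable choice.
\end{proof}

\begin{lem}\label{closed}
Any gluing of two negligible categories is negligible.
\end{lem}
\begin{proof}
Let $\cP_1\subset{}^\perp\cL_1\subset D^b(R_1)$ and $\cP_2\subset\cL_2^\perp\subset D^b(R_2)$. Represent the bimodule by $A$ as in \eqref{kernel}. After a shift, Lemma \ref{bundle} gives a bundle $B$ of some rank $r\geq2$ on $R_1\times R_2\times\PP^n\times\PP^1$ with $p_*B\cong A$. Let $\cL$ be the product sequence on this variety. By the K\"unneth formula the pullbacks satisfy $\cP_1\subset{}^\perp\cL$ and $\cP_2\subset\cL^\perp$. Thus
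\[ \cL,\ \cP_1,\ \cP_2(1),\ \cL(1),\ \dots,\ \cL(r-1) \]
is semiorthogonal on $\PP(B)$. By the projection formula, $\langle\cP_1,\cP_2(1)\rangle$ is the given gluing. Its left mutation through $\cL$ lies in $\langle\cL,\dots,\cL(r-1)\rangle^\perp$.
\end{proof}

\section{Exceptional sequences on iterated projective bundles}

In this section we prove Theorem \ref{main}.

\subsection{Phantom extensions}

A phantom extension of $\cC$ is a gluing $\langle\cP,\cC\rangle$ with $\cP$ negligible. It has the same Grothendieck group and Euler form as $\cC$. By Lemma \ref{closed}, a phantom extension of a phantom extension of $\cC$ is a phantom extension of $\cC$.

\begin{lem}\label{cancel}
Let $F_0,F_1\in\cC$, and let $Q,Q'$ be objects of a negligible category $\cP$. Let $\lambda:\Hom^\bullet(F_0,F_1)\to\Hom^\bullet(Q,Q')$ be a linear map of degree zero. Then some gluing $\langle\cP,\cC\rangle$ contains objects $F_0',F_1'$ with $[F_i']=[F_i]$ and
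\[ \Hom^\bullet(F_0',F_1')\cong\ker\lambda\oplus(\coker\lambda)[-1]. \]
\end{lem}
\begin{proof}
Put $H=\Hom^\bullet(F_0,F_1)$ and glue along $\RHom(F_0,-)\otimes\RHom(-,Q)$. Let $F_0'$ be the cone of $1\otimes1:Q\to F_0$. The map $\lambda$ defines the second arrow of a triangle
\[ Q''\to H\otimes Q\to Q' \]
in $\cP$. The first arrow is an element of degree zero in $H\otimes\Hom^\bullet(Q'',Q)$, that is, a morphism $Q''\to F_1$ in the gluing. Let $F_1'$ be its cone. The map \eqref{delta} becomes
\[ \RHom(Q,Q'')\oplus H\to\RHom(Q,H\otimes Q). \]
The cone of its first component is $\RHom(Q,Q')$, and the induced map from $H$ to this cone is $\lambda$. This gives the formula. The classes are unchanged because $K(\cP)=0$.
\end{proof}

\begin{lem}\label{zero}
Let $P\in\cC$ have class zero in $K(\cC)$. Then $P\cong\Phi(Q)$ for some negligible category $\cP$, functor $\Phi:\cP\to\cC$ and object $Q\in\cP$.
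\end{lem}
\begin{proof}
Let $\mathcal{I}\subset\cC$ be the full subcategory of objects of this form. It is closed under shifts. Given $f:\Phi_1(Q_1)\to\Phi_2(Q_2)$, glue the sources of $\Phi_1$ and $\Phi_2$ along $\RHom(\Phi_1(-),\Phi_2(-))$. The gluing is negligible. It has a tautological functor to $\cC$, and $f$ is the image of a morphism $Q_1\to Q_2$. Hence $\mathcal{I}$ is triangulated.

Apply Lemma \ref{cancel} with both categories equal to $\cK$ and all four objects equal to one nonzero object. Choose $\lambda$ with one dimensional kernel and cokernel, both in degree zero. We obtain objects $Q_0,Q_0'$ of a negligible category with $\Hom^\bullet(Q_0,Q_0')=\CC\oplus\CC[-1]$. For any $F\in\cC$, the functor $\RHom(Q_0,-)\otimes F$ sends $Q_0'$ to $F\oplus F[-1]$. So $\mathcal{I}$ is dense: every object of $\cC$ is a summand of an object of $\mathcal{I}$.

By Thomason's theorem \cite[Theorem 2.1]{Th}, a strictly full dense triangulated subcategory consists of all objects whose classes lie in some subgroup of the Grothendieck group. Therefore $P\in\mathcal{I}$.
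\end{proof}

\begin{prop}\label{one}
Let $v\in K(\cC)$ satisfy $\chi(v,v)=1$. Then some phantom extension of $\cC$ contains an exceptional object of class $v$.
\end{prop}
\begin{proof}
Choose $F$ of class $v$. The space $\End^\bullet(F)/\CC\cdot1$ has Euler characteristic zero. Apply Lemma \ref{zero} to it in the derived category of a point. By adjunction it has the form $\Hom^\bullet(Q,Q')$ in a negligible category. Now apply Lemma \ref{cancel} to the quotient map from $\End^\bullet(F)$. After replacing $\cC$ by a phantom extension and renaming, we have objects $F_0,F$ of class $v$ with
\[ \Hom^\bullet(F_0,F)=\CC g,\qquad \deg g=0. \]
Complete $g$ to a triangle
\[ F_0\xrightarrow{g}F\xrightarrow{h}P\xrightarrow{\phi}F_0[1]. \]
Since $[P]=0$, Lemma \ref{zero} gives a negligible $\cP$, a functor $\Phi:\cP\to\cC$ and a new object $Q$ with $\Phi(Q)=P$.

Put $\Theta=\RHom(-,Q)^\vee\otimes F_0$, a functor from $\cP$ to $\cC$. The composition
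\[ \RHom(-,Q)\otimes\Phi(-)\to\Phi(Q)\xrightarrow{\phi}F_0[1] \]
defines a morphism of DG functors $\eta:\Phi\to\Theta[1]$. Complete it to a triangle of functors
\[ \Theta\xrightarrow{i}\Phi'\xrightarrow{p}\Phi\xrightarrow{\eta}\Theta[1]. \]
Let $\epsilon:\Theta(Q)\to F_0$ be evaluation at $1_Q$. Then $\epsilon[1]\circ\eta_Q=\phi$. So there is a morphism $u:\Phi'(Q)\to F$ with $u\,i_Q=g\epsilon$ and $hu=p_Q$.

Glue $\cP$ to $\cC$ along $\RHom(\Phi'(-),-)$, and let $E$ be the cone of $u:Q\to F$. It has class $v$. Its endomorphisms are computed by
\[ \delta:\End^\bullet(Q)\oplus\End^\bullet(F)\to\Hom^\bullet(\Phi'(Q),F),\qquad\delta(a,b)=bu-u\Phi'(a). \]
We have $\Hom^\bullet(\Theta(Q),F)=\CC g\otimes\End^\bullet(Q)$. By naturality of $i$,
\[ u\,\Phi'(a)\,i_Q=g\,\epsilon\,\Theta(a)=g\otimes a. \]
Hence the sequence
\[ 0\to\Hom^\bullet(P,F)\xrightarrow{p_Q^*}\Hom^\bullet(\Phi'(Q),F)\xrightarrow{i_Q^*}\End^\bullet(Q)\to0 \]
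is exact and is split by $a\mapsto u\Phi'(a)$.

The map $g^*:\End^\bullet(F)\to\CC g$ is surjective. So $h^*$ is injective and $\End^\bullet(F)=\CC\cdot1\oplus h^*\Hom^\bullet(P,F)$. For $c\in\Hom^\bullet(P,F)$ we have $\delta(0,ch)=c\,p_Q$. Thus $\delta$ restricts to an isomorphism on $\End^\bullet(Q)\oplus h^*\Hom^\bullet(P,F)$. It is therefore surjective, with one dimensional kernel in degree zero. This says that $E$ is exceptional.
\end{proof}

\begin{cor}\label{lift}
Every numerically exceptional sequence $v_1,\dots,v_\nu$ in $K(\cC)$ is represented by an exceptional sequence in a phantom extension of $\cC$.
\end{cor}
\begin{proof}
By Proposition \ref{one} we may assume that $\cC=\langle\cB,E\rangle$, with $E$ exceptional of class $v_\nu$. The classes $v_1,\dots,v_{\nu-1}$ lie in $K(\cB)$. By induction they are represented by an exceptional sequence in a phantom extension $\langle\cP,\cB\rangle$. Extend its bimodule by the projection $\cC\to\cB$. The gluing $\langle\cP,\cC\rangle=\langle\cP,\cB,E\rangle$ contains the required sequence.
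\end{proof}

\subsection{Relative exceptional sequences}

Let $Z$ be a variety with $H^*(Z,\cO_Z)=\CC$. Fix a phantom extension $\cT=\langle\cP,D^b(Z)\rangle$, with $\cP\subset{}^\perp\cL_1$ for a Krah pair $(R_1,\cL_1)$. By \eqref{kernel} its bimodule is
\[ (Q,F)\mapsto R\Gamma(Z,\Psi(Q)\otimes F),\qquad\Psi(Q)=pr_{Z*}(Q^\vee\otimes A). \]
After a shift, $A$ is a complex of vector bundles on $R_1\times Z$ in degrees $0,\dots,n$, with $n\geq1$.

For a smooth morphism of varieties $f:Y\to Z$ put $\cH(U,U')=f_*(U^\vee\otimes U')$. A sequence $F_0,\dots,F_{N-1}$ in $D^b(Y)$ is relatively exceptional if $\cH(F_j,F_j)=\cO_Z$ and $\cH(F_j,F_i)=0$ for $j>i$. The mutations through a member $F$ are
\begin{align*}
\mathbb{L}_FU&=\Cone(F\otimes f^*\cH(F,U)\to U),\\
\mathbb{R}_FU&=\Cone(U\to F\otimes f^*\cH(U,F)^\vee)[-1].
\end{align*}
They satisfy $\cH(F,\mathbb{L}_FU)=\cH(\mathbb{R}_FU,F)=0$. The functor $\mathbb{L}_F$ preserves $\cH$ between objects with $\cH(-,F)=0$, and $\mathbb{R}_F$ preserves $\cH$ between objects with $\cH(F,-)=0$.

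\begin{defi}\label{equipped}
A member $F_j$ of a relatively exceptional sequence is equipped if there is a functor $\iota_j:\cP\to D^b(Y)$ with the following properties.\\
(a) The natural map $\RHom(Q,Q')\otimes\cO_Z\to\cH(\iota_jQ,\iota_jQ')$ is an isomorphism.\\
(b) $\cH(\iota_jQ,F_i)=0$ for $i<j$, and $\cH(F_i,\iota_jQ)=0$ for $i\geq j$.\\
(c) The functors $\cH(\iota_j(-),F_j)$ and $\Psi$ are isomorphic.
\end{defi}

In other words, $\cP$ can be inserted immediately before $F_j$ with the prescribed gluing. No relation between $\iota_i$ and $\iota_j$ is required for $i\neq j$.

\begin{lem}\label{reorder}
Suppose that two relatively exceptional sequences differ by a permutation. Then an object equipped in one is equipped in the other.
\end{lem}
\begin{proof}
Two objects which occur in opposite orders are orthogonal for $\cH$ in both directions. So it suffices to transpose two adjacent orthogonal objects. There is nothing to prove unless one of them is the equipped object $F$. Let $F'$ be the other, and let $\iota$ equip $F$. Use $\mathbb{L}_{F'}\iota$ if $F'$ moves from before $F$ to after it, and $\mathbb{R}_{F'}\iota$ in the opposite case. Properties (a) and (b) follow from the triangles defining the mutations. Property (c) is preserved because $\cH(F',F)=0$.
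\end{proof}

\begin{prop}\label{each}
There are a Krah pair $(R,\cL)$, an iterated projective bundle $Y$ over $R\times Z$, and a relatively exceptional sequence of length $N=\dim H^*(Y)/\dim H^*(Z)$ on $Y\to Z$, all of whose members are equipped.
\end{prop}
\begin{proof}
Let $R=R_1\times\PP^n\times\PP^1$. Number its product sequence backwards, as $\cL=(L_m,\dots,L_1)$. Pullback identifies $\cP$ with a subcategory of ${}^\perp\cL$. Let $E_a$ be the right mutation of $L_a$ through $\langle L_{a-1},\dots,L_1\rangle$. Then $E_1,\dots,E_m$ is an exceptional sequence generating $\langle\cL\rangle$. There are triangles
\begin{equation}\label{dual}
E_a\to L_a\to U_a,\qquad U_a\in\langle E_1,\dots,E_{a-1}\rangle,\quad L_a\in\langle E_1,\dots,E_{a-1}\rangle^\perp.
\end{equation}
Let $p:R\times Z\to R_1\times Z$ be the projection. For each $a$, Lemma \ref{bundle} gives a bundle $B_a$ of some rank $r_a$ on $R\times Z$ with
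\[ p_*(L_a\otimes B_a)\cong A,\qquad\det B_a\cong\omega_R^{-1}. \]

\emph{Step 1.} Let $Y_a=\PP(B_a)$. The objects $E_b(t)$ with $0\leq t<r_a$, ordered first by $t$ and then by $b$, form a relatively exceptional sequence over $Z$. We show that $E_a(t)$ is equipped for every $t$.

Let $Q\in\cP$. We claim that
\begin{align*}
\cH(Q(t-1),E_b(t'))&=0\qquad(0\leq t'<t),\\
\cH(E_b(t'),Q(t-1))&=0\qquad(t\leq t'<r_a).
\end{align*}
Apart from two cases, the direct image on $R\times Z$ is already zero. The first remaining case is $t'=t-1$ in the first line, where we use $Q\in{}^\perp\cL$. The second is $t=0$, $t'=r_a-1$ in the second line. There the choice of $\det B_a$ gives
\[ \cH(E_b(r_a-1),Q(-1))=\RHom_R(E_b,Q\otimes\omega_R)\otimes\cO_Z[1-r_a], \]
which vanishes by Serre duality. This proves the claim.

Let $\iota Q$ be the right mutation of $Q(t-1)$ through $E_1(t),\dots,E_{a-1}(t)$. The claim gives (a) and (b). Using the two conditions in \eqref{dual} in turn, we obtain natural isomorphisms
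\begin{align*}
\cH(\iota Q,E_a(t))&\cong\cH(\iota Q,L_a(t))\cong\cH(Q(t-1),L_a(t))\\
&\cong pr_{Z*}(Q^\vee\otimes L_a\otimes B_a)\cong\Psi(Q).
\end{align*}
This is (c).

\emph{Step 2.} Let $Y$ be the fibre product of $Y_1,\dots,Y_m$ over $R\times Z$. Consider the $N=mr_1\cdots r_m$ objects $E_b(t_1,\dots,t_m)$ with $0\leq t_c<r_c$. They form a relatively exceptional sequence in the lexicographic order on $(t_1,\dots,t_m,b)$. The same holds if the coordinates $t_c$ are read in any other order, with $b$ still last.

Fix $a$, and read $t_a$ last among the $t_c$. The subcategories $D^b(Y_a)\otimes\bigotimes_{c\neq a}\cO_{Y_c}(t_c)$ of $D^b(Y)$ are semiorthogonal for $\cH$. Our sequence consists of consecutive blocks, one in each of them, and each block is a twist of the sequence of Step 1. So every $E_a(t_1,\dots,t_m)$ is equipped in this order, by the corresponding twist of $\iota$. By Lemma \ref{reorder} it is equipped in the original order as well. Since $a$ was arbitrary, the proposition follows.
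\end{proof}

\subsection{Fibre powers}

Let $Y$ be as in Proposition \ref{each}, with sequence $F_0,\dots,F_{N-1}$ and functors $\iota_0,\dots,\iota_{N-1}$. Let
\[ X=Y\times_Z\cdots\times_ZY\xrightarrow{f}Z \]
have $N$ factors, numbered $0,\dots,N-1$. It is an iterated projective bundle over $Z\times R^N$, hence over $Z\times R_0^k$ for some $k$. We have $\dim H^*(X)=N^N\dim H^*(Z)$.

\begin{prop}\label{all}
The category $D^b(X)$ contains a semiorthogonal sequence of $N^N$ subcategories, each equivalent to $\cT$.
\end{prop}
\begin{proof}
For $J=(j_0,\dots,j_{N-1})\in\{0,\dots,N-1\}^N$ put $|J|=\sum j_u$. Let $s(J)\in\{0,\dots,N-1\}$ be the residue of $|J|$ modulo $N$. Put
\[ F_J=F_{j_0}\boxtimes\cdots\boxtimes F_{j_{N-1}}, \]
with external products taken over $Z$. For $Q\in\cP$, let $\iota_JQ$ be obtained from $F_J$ by replacing the factor $F_{j_s}$ in position $s=s(J)$ with $\iota_{j_s}Q$. Let $\cT_J$ be generated by $\iota_J\cP$ and $F_J\otimes f^*D^b(Z)$.

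By the relative K\"unneth formula, $\cH$ between two external products is the tensor product of the complexes $\cH$ between their factors. In particular $F_J\otimes f^*(-)$ is fully faithful. So is $\iota_J$, by (a) and $H^*(Z,\cO_Z)=\CC$. By (b) and (c), their images are semiorthogonal with bimodule $R\Gamma(Z,\Psi(Q)\otimes F)$. Hence $\cT_J\simeq\cT$.

Order the indices $J$ by $|J|$. Indices with the same sum have the same value of $s$. Order these lexicographically by the entries outside position $s$, which determine the remaining entry.

Suppose that $J$ comes after $J'$. We claim that there is a position $u$ with $j_u>j'_u$ which is not equal to both $s(J)$ and $s(J')$.
\begin{itemize}
\item If $s(J)\neq s(J')$, then $|J|>|J'|$, and any $u$ with $j_u>j'_u$ will do.
\item If $s(J)=s(J')$ and $|J|>|J'|$, then $|J|-|J'|\geq N$. Position $s(J)$ contributes at most $N-1$ to this difference, so another position contributes positively.
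\item If $|J|=|J'|$, the lexicographic order provides $u$.
\end{itemize}

Now compute $\cH$ from a generator of $\cT_J$ to a generator of $\cT_{J'}$. With $j=j_u>j'=j'_u$, the factor in position $u$ is one of
\[ \cH(F_j,F_{j'}),\qquad\cH(\iota_jQ,F_{j'}),\qquad\cH(F_j,\iota_{j'}Q). \]
All three vanish. Thus $\Hom^\bullet(\cT_J,\cT_{J'})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu=\dim H^*(Z)$. The hypothesis implies $H^*(Z,\cO_Z)=\CC$. By Corollary \ref{lift}, some phantom extension $\cT$ of $D^b(Z)$ has an exceptional sequence of length $\nu$. Proposition \ref{all} then gives an exceptional sequence on $X$ of length $N^N\nu=\dim H^*(X)$.
\end{proof}

\section{Surfaces with $p_g=q=0$ and quasiphantom categories}

The numerical hypothesis of Theorem \ref{main} was settled for surfaces by Vial.

\begin{thm}\cite[Theorem 3]{V}\label{vial}
Let $S$ be a surface with $p_g=q=0$. If $S$ is of general type or is not minimal, then it has a numerically exceptional sequence of maximal length.
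\end{thm}

\begin{proof}[Proof of Theorem \ref{surface}]
Assume (2). Then $h^{p,q}(X)=0$ for $p\neq q$. The numbers $h^{p,0}$ are stable birational invariants, so (1) holds.

Assume (1). Let $Z=S$ if $S$ is of general type, and let $Z$ be the blow-up of $S$ at a point otherwise. Theorems \ref{vial} and \ref{main} give an iterated projective bundle $X$ over $Z\times R_0^k$ with an exceptional sequence of maximal length. It is birational to $S\times\PP^d$ for some $d$. This proves (2).

Let $\cA$ be the complement of the sequence. Hochschild homology is additive in semiorthogonal decompositions \cite{Ku}, and $\dim HH_*(X)=\dim H^*(X)$. Hence $HH_*(\cA)=0$.

Since $R_0$ has a full exceptional sequence, $D^b(X)$ has a semiorthogonal decomposition into $M$ copies of $D^b(Z)$ for some $M$. The sequence has length $M\nu$, where $\nu=\dim H^*(Z)$. Suppose that $CH_0(S)=\ZZ$. Then $CH_0(Z)=\ZZ$, so rank, determinant and Euler characteristic give
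\[ K(Z)\cong\ZZ\oplus\Pic(Z)\oplus\ZZ\cong\ZZ^\nu\oplus\Pic(S)_{tors} \]
(see \cite[Lemma 2.7]{GS}). Therefore
\[ K(\cA)\oplus\ZZ^{M\nu}\cong K(X)\cong\ZZ^{M\nu}\oplus\Pic(S)_{tors}^{\oplus M}, \]
and $K(\cA)\cong\Pic(S)_{tors}^{\oplus M}$.
\end{proof}

\begin{rmk}
For $p_g=q=0$, the equality $CH_0(S)=\ZZ$ is Bloch's conjecture. It is known for surfaces not of general type \cite{BKL} and for surfaces dominated by a product of curves \cite{Ki}. A proof in general is announced in \cite{OA}. We do not use it.
\end{rmk}

\section{Derived categories of varieties isogenous to a higher product}

Let $Z$ be as in Theorem \ref{product}, with $|G|$ odd. Let $g_i$ be the genus of $C_i$ and $G_i$ the image of $G$ in $\mathrm{Aut}(C_i)$. Since $h^{1,0}(Z)=0$, we have $C_i/G_i\cong\PP^1$. From $\chi(\cO_Z)=1$ we get $\prod(1-g_i)=|G|$. So $n$ is even and the topological Euler characteristic of $Z$ is $2^n$. There is no odd cohomology, hence $\dim H^*(Z)=2^n$.

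Let $D_{i,a}$ be the reduced fibres of $\pi_i:C_i\to\PP^1$ over the branch points, with ramification indices $m_{i,a}$. The line bundle
\[ \theta_i=\pi_i^*\cO(-1)\otimes\cO\Big(\sum_a\tfrac{m_{i,a}-1}{2}D_{i,a}\Big) \]
is a $G_i$-equivariant square root of $\omega_{C_i}$. For $d\in\ZZ^n$, let $\cO(d)$ be the descent of $\theta_1^{d_1}\boxtimes\cdots\boxtimes\theta_n^{d_n}$ to $Z$.

\begin{proof}[Proof of Theorem \ref{product}(2)]
By Riemann--Roch, $\chi(\cO(d))=\prod(1-d_i)$. So the bundles $\cO(-d)$ for $d\in\{0,1\}^n$, in lexicographic order, form a numerically exceptional sequence of maximal length.
\end{proof}

\subsection{Equivariant geometry of the curves}

From now on $G=(\ZZ/3)^r$. For $\psi\in\widehat{G}_i$, choose a nonzero rational eigenfunction of character $\psi$ on $C_i$. Let $x_a(\psi)\in\{-1,0,1\}$ be its order along $D_{i,a}$ modulo $3$. The numbers $x_a$ embed $\widehat{G}_i$ in the space of vectors over $\FF_3$ with zero sum, and $x_a$ records the restriction of $\psi$ to the stabilizer of a point of $D_{i,a}$. The weight $w(\psi)$ is the number of nonzero $x_a$.

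Let $V\subset\bigoplus\widehat{G}_i$ be the space of characters of $\prod G_i$ that are trivial on $G$.

\begin{lem}\label{characters}
(1) Each $\pi_i$ has four branch points, and $\dim V=n$.\\
(2) Every nonzero $\psi=(\psi_1,\dots,\psi_n)\in V$ has a component of weight $2$.\\
(3) There are exactly $r-n$ indices with $\dim\widehat{G}_i=3$. For every other index, $\widehat{G}_i$ is spanned by two characters of weight $2$ with disjoint supports.
\end{lem}
\begin{proof}
(1) Let $b_i\geq4$ be the number of branch points. The Hurwitz formula gives $g_i-1=|G_i|(b_i-3)/3$, so $|V|\prod(b_i-3)=3^n$. Choose a branch point $a_i$ for each $i$. The product of the corresponding stabilizers meets $G$ trivially, because the action is free. Dually, the map
\begin{equation}\label{transversal}
V\to\FF_3^n,\qquad\psi\mapsto(x_{a_1}(\psi_1),\dots,x_{a_n}(\psi_n))
\end{equation}
is surjective. Hence $b_i=4$ for all $i$, and every map \eqref{transversal} is bijective.

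(2) We have $H^*(Z,\CC)=\bigoplus_{\psi\in V}\bigotimes_iH^*(C_i,\CC)^{\psi_i}$. The term $\psi=0$ already has dimension $2^n$, so the others vanish. For $\psi_i\neq0$, the space $H^*(C_i,\CC)^{\psi_i}$ lies in degree one and has Euler characteristic $2-w(\psi_i)$. It vanishes exactly when $w(\psi_i)=2$.

(3) Fix $i$ and $a$. Each $w(\psi_j)$ is a sum of functions of single coordinates. Expanding the product and using that the maps \eqref{transversal} are bijective, we get
\[ \sum_{\psi\in V,\ x_a(\psi_i)\neq0}\ \prod_{j\neq i}(2-w(\psi_j))=3^n\cdot\tfrac23\cdot\big(-\tfrac23\big)^{n-1}\neq0. \]
So some $\psi\in V$ has $x_a(\psi_i)\neq0$ and $w(\psi_j)\neq2$ for all $j\neq i$. By (2), $w(\psi_i)=2$. Thus the supports of the characters of weight $2$ in $\widehat{G}_i$ cover all four points. Either $\dim\widehat{G}_i=3$, or $\widehat{G}_i$ is spanned by two of them with disjoint supports. Finally $r=\sum\dim\widehat{G}_i-n$, which gives the count.
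\end{proof}

\begin{lem}\label{acyclic}
(1) If $\dim\widehat{G}_i=2$, then $H^*(C_i,\theta_i)=0$.\\
(2) If $d\in\{0,1,2\}^n$ has an entry equal to $1$, then $H^*(Z,\cO(d))=0$.
\end{lem}
\begin{proof}
For $\psi\in\widehat{G}_i$ and $e\in\ZZ$, the $\psi$-eigensheaf of $\pi_{i*}\theta_i^e$ is a line bundle on $\PP^1$ of degree
\[ -e+\sum_{a=1}^4\Big\lfloor\frac{e+x_a(\psi)}{3}\Big\rfloor-\frac13\sum_{a=1}^4x_a(\psi). \]
This equals $-1$ if $e=1$ and $w(\psi)\neq3$. It also equals $-1$ if $e\in\{0,1,2\}$ and $w(\psi)=2$.

In case (1), no character has weight $3$, by Lemma \ref{characters}(3). So all eigensheaves of $\pi_{i*}\theta_i$ are acyclic.

For (2), write $H^*(Z,\cO(d))=\bigoplus_{\psi\in V}\bigotimes_iH^*(C_i,\theta_i^{d_i})^{\psi_i}$. If $\psi=0$, a factor with $d_i=1$ vanishes. If $\psi\neq0$, a factor with $w(\psi_i)=2$ vanishes.
\end{proof}

\subsection{Exceptional sequences of line bundles}

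\begin{proof}[Proof of Theorem \ref{product}(1)]
Since $r\leq n+2$, we may number the curves so that $\dim\widehat{G}_i=2$ for $i\leq n-2$. Take the $2^n$ line bundles $\cO(-d)$ with
\[ d\in\{0,1\}^{n-2}\times\{(0,0),(0,1),(1,1),(1,2)\}, \]
in lexicographic order. Each is exceptional, because $H^*(Z,\cO_Z)=\CC$.

Let $d$ come after $d'$. We must show that $\cO(d-d')$ is acyclic. If they first differ in a position $i\leq n-2$, then $d_i-d_i'=1$. Lemma \ref{acyclic}(1) and the K\"unneth formula then apply. Otherwise the first $n-2$ entries of $d-d'$ vanish, and the last two are $(0,1)$, $(1,0)$, $(1,1)$ or $(1,2)$. Lemma \ref{acyclic}(2) then applies.
\end{proof}

\begin{rmk}
Products of Lee's surfaces satisfy the hypotheses with $r=n$. Here is another construction for every even $n$. Let $e_1,\dots,e_n$ be a basis of $\FF_3^n$ and put $e_{n+1}=-e_1$. Let $C_i\to\PP^1$ be a cover with group $G_i=\langle e_i,e_{i+1}\rangle$ and local monodromies $\pm e_i$, $\pm(e_i+e_{i+1})$. Let $G$ be the kernel of the sum map $\prod G_i\to\FF_3^n$.

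Any choice of one monodromy for each $i$ has determinant $\pm1$ or $\pm2$, so $G$ acts freely. Suppose that a character in $V$, with values $y_i$ on $e_i$, has no component of weight $2$. Then $y_i=0$ if and only if $y_i+y_{i+1}=0$. This forces $y_{i+1}=y_i$ for all $i$, so $y_1=-y_1$ and the character is trivial. Hence $H^*(Z,\CC)$ is generated by divisor classes, and the hypotheses hold with $r=n$.
\end{rmk}

\section{Discussions}

Theorem \ref{surface} settles the existence problem for all surfaces up to stable birational equivalence. It does not answer the question of \cite{LS} for a surface of general type itself. For Enriques surfaces some change of model is unavoidable by \cite{V}. Our construction gives no bound on $\dim X$, and we do not know whether the sequence on $X$ can be chosen to consist of line bundles.

In Theorem \ref{product}(1), the complement of the sequence has zero Hochschild homology. For $n=2$ it is a quasiphantom category, by the computation in \S4. For $n>2$ we have not proved that its Grothendieck group is finite. We also do not know whether the bound $r\leq n+2$ can be removed without passing to a fibration over $Z$.

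\end{document}
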